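\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cA}{\mathcal{A}}

\title{Reliable Spanners at the Girth Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanner is $\vartheta$-reliable if, for every $k$, the failure of $k$
vertices deprives at most $\vartheta k$ other vertices of their short
paths. We prove that, for every fixed odd $r$, every $n$-point metric
space has a $(2r-1)$-spanner with
$n^{1+1/r}\,\mathrm{poly}(\log n,1/\vartheta)$ edges that is
$\vartheta$-reliable against an oblivious adversary. Up to the last
factor, this is the classical bound for spanners that tolerate no
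failures at all. The best previous stretch at this size was $8r+\eps$. If
$O(k)$ vertices may be harmed, then our result holds for every $r$.

Some restriction on $r$ is necessary: for a suitable
$\vartheta=n^{-o(1)}$, any stretch below $5$ requires $n^{2-o(1)}$ edges.
So is the restriction on the adversary: against an adaptive one, stretch
$2r-1$ requires $n^{1+1/(r-1)-o(1)}$ edges for every $r\ge2$, and this is
tight for stretch $3$ and $5$.
\end{abstract}

\noindent\textbf{Key words.} spanners, metric spaces, robustness,
reliability, girth, random walks, induced matchings

\smallskip
\noindent\textbf{AMS subject classifications.} 68M10, 05C12, 05C35, 05C81

\section{Introduction}

A network with few links cannot protect each of its nodes individually,
since a node is cut off as soon as its few neighbours fail. What it can
hope to do is keep the damage proportional to the failure, however large
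the failure is. Bose, Dujmovi\'c, Morin, and Smid \cite{bdms} introduced
this requirement for spanners. Given $n$ points in a metric space, one
looks for a graph on them that has
\begin{enumerate}
  \item few edges;
  \item paths whose lengths approximate the distances between their
    endpoints; and
  \item the property that, after any number of vertices is deleted, such
    paths remain between all but a comparable number of the points.
\end{enumerate}
The basic question is how much the third requirement adds to the price of
the first two.

In low dimensions it adds little. The bounds of \cite{bdms} for
$\mathbb{R}^d$ were improved by Buchin, Har-Peled, and Ol\'ah
\cite{bho19,bho20} and by Bose, Carmi, Dujmovi\'c, and Morin \cite{bcdm},
and were extended to doubling metrics by Filtser and Le \cite{fl}. Stretch
$1+\eps$ is possible in these spaces with a near-linear number of edges.
For general metric spaces, the known constructions \cite{es,fgn,fl,hmo}
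use polynomially more edges than an ordinary spanner of the same constant
stretch. In this paper we show that this loss can be avoided for every
stretch in the sequence $5,9,13,\ldots$, provided that the failures do not
depend on our random choices. We also show that it cannot be avoided for
stretch $3$, or when the failures are chosen adaptively.

Throughout, $V$ is a metric space with $n\ge4$ points, and $\|xy\|$ is the
distance between $x$ and $y$. An edge $xy$ has length $\|xy\|$, and the
\emph{size} of a graph is its number of edges. We write $\log$ for
$\log_2$, and $\tilde O$ hides factors that are polylogarithmic in $n$
when the other parameters are fixed.

\subsection{Robustness and Reliability}

A graph is a \emph{$t$-spanner of} $W\subseteq V$ if it joins every two
points $x,y\in W$ by a path of length at most $t\|xy\|$. We call $t$ the
\emph{stretch}. Following \cite{bdms}, a graph $G$ on $V$ is an
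\emph{$f(k)$-robust $t$-spanner} if each $S\subseteq V$ is contained in a
set $S^+$ of size at most $f(|S|)$ such that $G\setminus S$ is a
$t$-spanner of $V\setminus S^+$. For $0<\vartheta\le1$, a
$(1+\vartheta)k$-robust spanner is called \emph{$\vartheta$-reliable}
\cite{bho19}.

In this definition $S$ may depend on $G$, so the adversary is
\emph{adaptive}. The other standard model \cite{bho20,fl,hmo} describes
failures that are independent of the choice of links. A random graph $G$
is an \emph{oblivious} $f(k)$-robust $t$-spanner if, for each fixed $S$,
there is a set $S^+\supseteq S$, depending on $G$, such that
$G\setminus S$ is a $t$-spanner of $V\setminus S^+$ and
$\E|S^+|\le f(|S|)$. Our upper bounds on size hold for every outcome of
$G$, and our lower bounds hold for its expected size.

\subsection{Reliability versus Girth}

For every integer $r\ge1$, every metric space has a $(2r-1)$-spanner of
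size $O(n^{1+1/r})$ \cite{addjs}. The matching lower bound comes from
graphs of girth at least $2r+2$. Take a spanner, of stretch less than
$2r+1$, of the shortest-path metric of such a graph. Replacing each of its
edges of length at most $2r$ by a shortest path must recover every edge of
the graph. Erd\H{o}s' girth conjecture \cite{erdos} asserts that the graph
can have $\Omega(n^{1+1/r})$ edges. This is known for $r\in\{1,2,3,5\}$,
from complete bipartite graphs, projective planes, and the graphs of
Benson \cite{benson}. We refer to $n^{1+1/r}$ as the \emph{girth bound}.

Har-Peled, Mendel, and Ol\'ah \cite{hmo} gave the first reliable spanners
of general metrics. With $\tilde O(n^{1+1/r})$ edges, times factors
logarithmic in the spread, they obtained stretch $O(r)$ against an
oblivious adversary and $O(r^2)$ against an adaptive one. They also proved
that, in the adaptive model, stretch $t$ requires $\Omega(n^{1+1/t})$
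edges. Filtser and Le \cite{fl} removed the dependence on the spread in
the oblivious model and reduced the stretch to $8r+\eps$. This is the best
trade-off that we know of. The recent covers of Elkin and Shabat
\cite{es}, combined with the reduction of \cite{fl}, lead to the same
stretch.

These constructions cover the space by clusters, trees, or orderings, and
make each member of the cover reliable separately. We do not use a cover.

\subsection{Reliability and Matchings}

After $S$ is deleted, the set $S^+\setminus S$ has to contain an endpoint
of every surviving pair that has lost its short paths. Up to a factor of
two, its minimum size is the size of a largest matching of such pairs.
Thus a spanner fails to be robust when a small set $S$ destroys the short
paths for all the pairs in a large matching. This view underlies both our
upper and our lower bounds. In the latter, the matchings are the induced
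matchings of a Ruzsa--Szemer\'edi graph \cite{rs}. Such graphs are a known
obstacle to sparsifying graphs for the maximum matching problem
\cite{ab,gkk}.

\subsection{Overview of Results}

Our main result, Theorem~\ref{thm:main}, states that oblivious reliable
spanners meet the girth bound: for every fixed odd $r$, stretch $2r-1$ is
possible with $n^{1+1/r}\,\mathrm{poly}(\log n,1/\vartheta)$ edges. The
exponent is optimal for $r=3$ and $r=5$, and for all odd $r$ under the
girth conjecture. For example, with $\tilde O(n^{4/3})$ edges the stretch
drops from $24+\eps$ to $5$. For even $r$, the theorem gives stretch
$2r-1$ with $O(k)$-robustness, or stretch $2r+1$ with reliability, within
the same size bound.

Theorem~\ref{thm:five} shows that the statement for odd $r$ is false for
$r=2$. Theorem~\ref{thm:adaptive-lower} shows that, against an adaptive
adversary, it is false for every $r\ge2$. Neither depends on the girth
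conjecture. Both use a value $\vartheta=2^{-\Theta(\sqrt{\log n})}$, so
they apply to every size bound that is polynomial in $1/\vartheta$.
Together with the construction in Theorem~\ref{thm:adaptive-upper}, these
results determine the following worst-case sizes for this value of
$\vartheta$, up to factors of $n^{o(1)}$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc}
stretch & no failures & reliable, oblivious & reliable, adaptive\\ \hline
$3\le t<5$ & $n^{3/2}$ & $n^2$ & $n^2$\\
$5\le t<7$ & $n^{4/3}$ & $n^{4/3}$ & $n^{3/2}$
\end{tabular}
\end{center}

Section~\ref{sec:oblivious} treats oblivious adversaries and
Section~\ref{sec:adaptive} treats adaptive ones.
Section~\ref{sec:summary} lists what remains open.

\section{Oblivious Adversaries}\label{sec:oblivious}

Most of this section is devoted to the following theorem.

\begin{thm}\label{thm:main}
Let $V$ be any $n$-point metric space, let $r\ge1$ be an integer, and let
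$0<\vartheta\le1$.
\begin{enumerate}
  \item If $r$ is odd, then $V$ has an oblivious $\vartheta$-reliable
    $(2r-1)$-spanner of size
    $n^{1+1/r}(\vartheta^{-1}\log n)^{O(2^r)}$.
  \item For every $r$, $V$ has an oblivious $18k$-robust $(2r-1)$-spanner
    of size $n^{1+1/r}(\log n)^{O(2^r)}$.
\end{enumerate}
\end{thm}

As in the distance oracles of Thorup and Zwick \cite{tz}, two points will
be connected through a common hub. The minimax theorem, used for metric
approximation by Alon, Karp, Peleg, and West \cite{akpw}, lets us assume
that the adversary has announced a distribution over attacks and the
matchings they are meant to destroy. These matchings define a random walk
on $V$. Among any $r$ steps of this walk there is usually one whose two
ends find the destination of the walk about equally likely, up to a factor
of roughly $n^{1/r}$. The destination is then an inexpensive hub for that
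step.

The difficulty is that each step comes with its own attack, which may
delete nearly all of $V$, and we do not know which step will be the useful
one. We therefore show that, with non-negligible probability, the walk
survives the attacks of all its steps at once. This is where parity
matters. By reversibility, a walk that leaves a set has a fair chance of
being back in it two steps later. No such statement holds for one step.

\subsection{Challenges and Shelters}\label{sec:shelters}

The complete graph handles $r=1$, so let $r\ge2$. Fix a real number
$K\ge1/8$, \emph{with $K=1/8$ if $r$ is even}, and set
\[
  \kappa=100K+1,\qquad \ell=\lceil\log n\rceil+2,\qquad
  \Lambda=11\kappa\ell,
\]
\[
  p=\Lambda^{-2^{r+1}},\qquad T=2r/p,\qquad D=T^2n^{1/r}.
\]

A \emph{challenge} is a pair $c=(S_c,M_c)$, where $S_c\subseteq V$, $M_c$
is a non-empty matching on the points of $V\setminus S_c$, and
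$|S_c|\le K|M_c|$. We write $V(M_c)$ for the set of matched points.

Until the end of Section~\ref{sec:hubs}, fix a probability distribution
$\alpha$ on the finite set of challenges. A \emph{demand} is a triple
$(c,x,y)$ with $\{x,y\}\in M_c$. Its \emph{tail} is $x$ and its
\emph{head} is $y$. A \emph{random demand} is obtained by drawing $c$ from
$\alpha$ and then choosing one of its $2|M_c|$ demands uniformly, so each
of these has probability $\omega_c=\alpha(c)/(2|M_c|)$. Define
\[
  \pi(y)=\sum_{c:\,y\in V(M_c)}\omega_c
  \qquad\text{and}\qquad
  \beta(y)=\sum_{c:\,y\in S_c}\omega_c .
\]
Since each $M_c$ is a matching, $\pi$ is the distribution of the head of a
random demand, and also of its tail. Furthermore,
\begin{equation}\label{eq:beta}
  \sum_c\omega_c\le\frac12
  \qquad\text{and}\qquad
  \sum_y\beta(y)=\sum_c\omega_c|S_c|\le\frac K2 .
\end{equation}
Let
\[
  U=\{y\in V:\ \pi(y)\ge1/(200n)\text{ and }\beta(y)\le100K\pi(y)\}.
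\]
Each of the two conditions fails on a set of $\pi$-measure at most
$1/200$, so $\pi(V\setminus U)\le1/100$.

Knowing $S_c$ may tell us a great deal about the head of a demand. The
next lemma hides $S_c$ among other attacks, so that the set of survivors
tells us very little. It is in the spirit of the oversampling of faults by
Dinitz and Krauthgamer \cite{dk}.

\begin{lem}\label{lem:shelter}
One can associate with each demand $(c,x,y)$ a random set
$Z\subseteq V\setminus S_c$, called its \emph{shelter}, with the following
properties.
\begin{enumerate}
  \item[(Z1)] If $y\in U$, then $y\in Z$.
  \item[(Z2)] If $y\in U$, $z\in U\setminus S_c$, and $\pi(z)\le\pi(y)$,
    then $\Pr\{z\in Z\}\ge2/3$.
  \item[(Z3)] There is a probability distribution $\rho$ on the subsets
    of $V$ such that, for all $y\in U$ and $A\subseteq V$, the
    probability that a random demand has head $y$ and shelter $A$ is at
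    most $\Lambda\pi(y)\rho(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu$ be the distribution that gives each challenge $c$ probability
$\omega_c$, and gives the remaining probability to a dummy challenge whose
set and matching are both empty.

If $y\notin U$, let $Z=\emptyset$. Otherwise, let $m$ be the smallest of
the numbers $1,2,4,\ldots$ that is at least $1/(8\kappa\pi(y))$. Then
\[
  m-1\le\frac1{4\kappa\pi(y)} .
\]
Since $1/(8\kappa\pi(y))\le25n/\kappa\le2n$, the number $m$ is one of the
$\ell$ values $2^0,\ldots,2^{\ell-1}$. Draw $c_2,\ldots,c_m$ independently
from $\mu$, and let $\mathcal Q$ be the event that none of the sets
$S_{c_i}\cup V(M_{c_i})$ contains $y$. By the union bound,
\[
  \Pr\{\mathcal Q\}\ge1-(m-1)(\beta(y)+\pi(y))\ge3/4 .
\]
Condition on $\mathcal Q$ and set
\[
  Z=V\setminus(S_c\cup S_{c_2}\cup\cdots\cup S_{c_m}).
\]
Property (Z1) holds because $y\notin S_c$. For $z$ as in (Z2) we have
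$\beta(z)\le\kappa\pi(y)$, so
$\Pr\{z\notin Z\}\le\frac43(m-1)\beta(z)\le\frac13$.

For (Z3), draw $c_1,\ldots,c_m$ independently from $\mu$, with no
conditioning, and let $\rho_m$ be the distribution of
$V\setminus\bigcup_iS_{c_i}$. Let $\mathcal E_i$ be the event that this
set equals $A$ and that $i$ is the only index with $y\in V(M_{c_i})$. The
events $\mathcal E_1,\ldots,\mathcal E_m$ are disjoint and equally likely,
so $\Pr\{\mathcal E_1\}\le\rho_m(A)/m$. A challenge $c$ with
$y\in V(M_c)$ has exactly one demand with head $y$, and that demand has
probability $\mu(c)$. The probability in (Z3) is therefore at most
\[
  \frac{\Pr\{\mathcal E_1\}}{\Pr\{\mathcal Q\}}
  \le\frac43\cdot\frac{\rho_m(A)}m
  \le11\kappa\,\pi(y)\rho_m(A).
\]
We finish by taking $\rho$ to be the average of $\rho_m$ over the $\ell$
possible values of $m$.
\end{proof}

\subsection{A Walk that Survives its Attacks}

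Draw $X_0$ from $\pi$. For $i=1,\ldots,r+1$, draw a random demand
conditioned on having tail $X_{i-1}$, call it $(c_i,X_{i-1},X_i)$, and
draw its shelter $Z_i$. Each step uses fresh randomness. Let
$L_i=\|X_{i-1}X_i\|$.

Every step is distributed as a random demand, and $X_0,X_1,\ldots$ is a
stationary Markov chain on the support of $\pi$. Its transition matrix $P$
is reversible:
\[
  \pi(x)P(x,y)=\sum_{c:\,\{x,y\}\in M_c}\omega_c=\pi(y)P(y,x).
\]
Sums that involve $P$ range over the support of $\pi$.

The candidate hub for step $i\in\{1,\ldots,r\}$ is $X_{\tau(i)}$, where
$\tau(1)=r$ and, for $i\ge2$, $\tau(i)$ is the element of $\{r,r+1\}$ that
has the same parity as $i$. In all cases,
\begin{equation}\label{eq:tau}
  0\le\tau(i)-i\le r-1 .
\end{equation}
The difference $\tau(i)-i$ is even, except when $i=1$ and $r$ is even.

\begin{lem}\label{lem:walk}
With probability at least $p$, we have $L_1\ge L_2\ge\cdots\ge L_{r+1}$
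and $X_{\tau(i)}\notin S_{c_i}$ for every $i\in\{1,\ldots,r\}$.
\end{lem}

\begin{proof}
For $2\le j\le r+1$, let $\cA_j$ be the event that
\begin{enumerate}
  \item $X_1,\ldots,X_j\in U$;
  \item $L_1\ge\cdots\ge L_j$; and
  \item $X_h\in Z_i$ whenever $1\le i\le r$, $i\le h\le j$, and
    $h\equiv\tau(i)\pmod2$.
\end{enumerate}
By (Z1), the first condition implies the cases $h=i$ of the third. Let
$p_j=\Pr\{\cA_j\}$. Since $Z_i$ is disjoint from $S_{c_i}$, it suffices to
prove that $p_{r+1}\ge p$.

\smallskip\noindent\emph{The first two steps.}
We show that $p_2\ge1/50$. By reversibility, given $X_1=y$, the points
$X_0$ and $X_2$ are independent and both have distribution $P(y,\cdot)$.
In particular, $\Pr\{L_1\ge L_2\}\ge1/2$. If $r$ is odd, then the third
condition of $\cA_2$ has only cases with $h=i$, so $p_2\ge1/2-2/100$.

If $r$ is even, then we also need $X_2\in Z_1$. Let
$g(y)=\sum_{z:\,\pi(z)\le\pi(y)}P(y,z)$. The pair $(X_1,X_2)$ is
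exchangeable, so $\E[g(X_1)]\ge1/2$. By the symmetry between $X_0$ and
$X_2$,
\[
  \Pr\{\pi(X_0)\le\pi(X_1),\ \pi(X_2)\le\pi(X_1),\ L_1\ge L_2\}
  \ge\tfrac12\E[g(X_1)^2]\ge\tfrac18 .
\]
If $\pi(z)\le\pi(y)$, then $P(y,z)\le P(z,y)$. Hence, by \eqref{eq:beta}
and because $K=1/8$,
\[
  \Pr\{X_2\in S_{c_1},\ \pi(X_2)\le\pi(X_1)\}
  \le\sum_c\omega_c\sum_{z\in S_c}\ \sum_{y\in V(M_c)}P(z,y)
  \le\sum_c\omega_c|S_c|\le\tfrac1{16}.
\]
Thus, with probability at least $\frac18-\frac1{16}-\frac2{100}$, we have
$X_1\in U$, $X_2\in U\setminus S_{c_1}$, $\pi(X_2)\le\pi(X_1)$, and
$L_1\ge L_2$. Given the first demand, $Z_1$ is independent of $X_2$, so
(Z2) yields
$p_2\ge\frac23\left(\frac18-\frac1{16}-\frac2{100}\right)\ge\frac1{50}$.

\smallskip\noindent\emph{The shelters reveal little.}
For every $j\ge0$, all $A_1,\ldots,A_j\subseteq V$, and every $y$,
\begin{equation}\label{eq:product}
  \Pr\{X_1,\ldots,X_j\in U,\ Z_1=A_1,\ldots,Z_j=A_j,\ X_j=y\}
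  \le\Lambda^j\pi(y)\prod_{i=1}^j\rho(A_i).
\end{equation}
This is an equality for $j=0$. For $j\ge1$ we may assume that $y\in U$.
Summing over the value $x$ of $X_{j-1}$ and using induction bounds the
left side by
\[
  \Lambda^{j-1}\prod_{i<j}\rho(A_i)\cdot
  \sum_x\pi(x)\Pr\{Z_j=A_j,\ X_j=y\mid X_{j-1}=x\}.
\]
The sum is the probability that a random demand has head $y$ and shelter
$A_j$, so \eqref{eq:product} follows from (Z3).

\smallskip\noindent\emph{One more step.}
For $I\subseteq V$, let
\[
  q_I(y,L)=\sum_{z\in I:\ \|yz\|\le L}P(y,z).
\]
For every fixed $I$ and every $\eta>0$,
\begin{equation}\label{eq:return}
  \sum_{\substack{x\in I,\ y:\\ q_I(y,\|xy\|)\le\eta}}\pi(x)P(x,y)
  =\sum_y\pi(y)\sum_{\substack{x\in I:\\ q_I(y,\|xy\|)\le\eta}}P(y,x)
  \le\eta .
\end{equation}
Indeed, if $x^*$ is a point farthest from $y$ among those in the inner
sum, then that sum is at most $q_I(y,\|x^*y\|)\le\eta$.

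Now let $2\le j\le r$, and consider the random set
\[
  I=U\cap\bigcap\{Z_i:\ i\le j,\ \tau(i)\equiv j+1\!\!\pmod2\}.
\]
Since $\tau(j)\equiv j\pmod 2$, this set is determined by
$Z_1,\ldots,Z_{j-1}$. On $\cA_j$ we have $X_{j-1}\in I$. Moreover,
$\cA_{j+1}$ holds exactly when $\cA_j$ holds, $X_{j+1}\in I$, and
$L_{j+1}\le L_j$. Therefore
\[
  p_{j+1}=\E\bigl[\mathbf 1_{\cA_j}\,q_I(X_j,L_j)\bigr].
\]
Sum over the values $A_1,\ldots,A_{j-1}$ of the first $j-1$ shelters,
which fix $I$. Applying \eqref{eq:product} to the first $j-1$ steps, and
then \eqref{eq:return}, we get
\[
  \Pr\{\cA_j\text{ and }q_I(X_j,L_j)\le\eta\}
  \le\sum_{A_1,\ldots,A_{j-1}}\Lambda^{j-1}\prod_{i<j}\rho(A_i)\cdot\eta
  =\Lambda^{j-1}\eta .
\]
It follows that $p_{j+1}\ge\eta(p_j-\Lambda^{j-1}\eta)$. The choice
$\eta=p_j/(2\Lambda^{j-1})$ gives
\[
  p_{j+1}\ge\frac{p_j^2}{4\Lambda^{j-1}}\ge\frac{p_j^2}{\Lambda^j}.
\]
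Since $p_2\ge1/50\ge1/\Lambda$, induction shows that
$p_j\ge\Lambda^{-(2^j-j-1)}$. In particular, $p_{r+1}\ge p$.
\end{proof}

\subsection{From Walks to Hubs}\label{sec:hubs}

A point $z$, possibly equal to $x$ or $y$, is a \emph{hub} for $x$ and $y$
if $\|xz\|+\|zy\|\le(2r-1)\|xy\|$. A \emph{weighting} is a function
$w\colon V\times V\to[0,\infty)$ with $\sum_zw(x,z)\le D+1$ for every $x$.
The \emph{overlap} of $x$ and $y$ outside $S$ is
\[
  \sigma_w(S;x,y)=\sum_z\min\{w(x,z),w(y,z)\},
\]
where the sum is over the hubs $z\notin S$ for $x$ and $y$. Let
\[
  F(w,\alpha)=\E\bigl[\min\{1,\sigma_w(S_c;x,y)\}\bigr],
\]
where $(c,x,y)$ is a random demand.

\begin{lem}\label{lem:response}
For every distribution $\alpha$ on challenges, there is a weighting $w$
with $F(w,\alpha)\ge1/T$.
\end{lem}

\begin{proof}
For $1\le i\le r$ and $h\in\{r,r+1\}$, define
\[
  R_{i,h}=\frac{P^{h-i}(X_i,X_h)}{P^{h-i+1}(X_{i-1},X_h)},
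\]
where $P^0$ is the identity matrix. The numerator and denominator are
almost surely positive. The product of the ratios with $h=r$ telescopes,
so
\begin{equation}\label{eq:telescope}
  \E\Bigl[\prod_{i=1}^rR_{i,r}\Bigr]
  =\E\Bigl[\frac1{P^r(X_0,X_r)}\Bigr]\le n .
\end{equation}
Next, put $b=r-i$ and condition on $X_{i-1}=x$ and $X_i=y$. The
conditional expectation of $R_{i,r+1}/R_{i,r}$ is
\begin{align}
  &\sum_{u,z}P^b(y,u)P(u,z)\cdot
     \frac{P^{b+1}(y,z)}{P^{b+2}(x,z)}\cdot\frac{P^{b+1}(x,u)}{P^b(y,u)}
     \notag\\
  &\qquad\le\sum_z\frac{P^{b+1}(y,z)}{P^{b+2}(x,z)}
     \sum_uP^{b+1}(x,u)P(u,z)=1 .\label{eq:extend}
\end{align}
Here the first sum is over the pairs with $P^b(y,u)P(u,z)>0$, and $z$
always ranges over the points with $P^{b+1}(y,z)>0$. (Inequalities
\eqref{eq:telescope} and \eqref{eq:extend} are versions of familiar facts
about the entropy increments of a random walk; compare \cite{kv}.)

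By Markov's inequality, except with probability $r/T=p/2$, we have both
$\prod_iR_{i,r}\le nT$ and $R_{i,r+1}\le TR_{i,r}$ for all
$i\in\{2,\ldots,r\}$. In that case some $i$ satisfies
\[
  R_{i,\tau(i)}\le T(nT)^{1/r}\le D .
\]
Consequently, there is a fixed index $i$ such that, with probability at
least $p/(2r)=1/T$, the event of Lemma~\ref{lem:walk} occurs and
$R_{i,\tau(i)}\le D$. Let $a=\tau(i)-i$ and define the weighting
\[
  w(v,z)=P^a(v,z)+D\,P^{a+1}(v,z),
\]
with $w(v,z)=0$ if $v$ or $z$ is outside the support of $\pi$.

For a demand $(c,x,y)$ of positive probability, let
\[
  H(c,x,y)=\{z\notin S_c:\ \|yz\|\le a\|xy\|\text{ and }
     P^a(y,z)\le D\,P^{a+1}(x,z)\}.
\]
Every $z$ in this set satisfies $\|xz\|+\|zy\|\le(2a+1)\|xy\|$, so it is a
hub by \eqref{eq:tau}. It also satisfies
$\min\{w(x,z),w(y,z)\}\ge P^a(y,z)$. Hence
\[
  \min\{1,\sigma_w(S_c;x,y)\}\ge\sum_{z\in H(c,x,y)}P^a(y,z).
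\]
Step $i$ of the walk is a random demand and, given this step, $X_{i+a}$
has distribution $P^a(X_i,\cdot)$. Taking expectations gives
\[
  F(w,\alpha)\ge\Pr\{X_{i+a}\in H(c_i,X_{i-1},X_i)\}.
\]
The event of Lemma~\ref{lem:walk} implies that $X_{i+a}\notin S_{c_i}$ and
$\|X_iX_{i+a}\|\le aL_i$. By the choice of $i$, the last probability is at
least $1/T$.
\end{proof}

\subsection{The Construction}

We can now find one weighting that withstands every attack.

\begin{lem}\label{lem:weights}
There is a weighting $w$ with the following property. Every
$S\subseteq V$ is contained in a set $S^*$ of size at most $(1+2/K)|S|$
such that $\sigma_w(S;x,y)\ge1/T$ for all distinct
$x,y\in V\setminus S^*$.
\end{lem}

\begin{proof}
The minimax theorem \cite{sion} states that $\max\min=\min\max$ for a
continuous function on a product of two compact convex sets, provided that
it is concave in the maximizing variable and convex in the minimizing one.
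The weightings form a compact convex set, as do the distributions on
challenges. The function $F(w,\alpha)$ is continuous, concave in $w$, and
linear in $\alpha$. By Lemma~\ref{lem:response}, there is therefore a
single weighting $w$ with $F(w,\alpha)\ge1/T$ for every $\alpha$. Taking
$\alpha$ to be a point mass shows that every challenge $c$ has a pair
$\{x,y\}\in M_c$ with $\sigma_w(S_c;x,y)\ge1/T$.

Given $S$, let $M$ be a maximal matching among the pairs
$\{x,y\}\subseteq V\setminus S$ with $\sigma_w(S;x,y)<1/T$. Then $(S,M)$
is not a challenge, so either $M$ is empty or $|M|<|S|/K$. The set
$S^*=S\cup V(M)$ has the required properties.
\end{proof}

It remains to turn $w$ into a graph. We use shared random thresholds, a
standard form of correlated rounding (see, for example, \cite{kt}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w$ be given by Lemma~\ref{lem:weights}. Let $0<\delta\le1$, and put
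$\lambda=\ln(n^3/\delta)$ and $N=\lambda T(D+1)$. Give each $z\in V$ an
independent exponential random variable $\theta_z$ of mean $1$. Say that
$x$ \emph{selects} $z$ if $\theta_z\le\lambda T\,w(x,z)$.

The number of points that $x$ selects is a sum of independent indicators
whose mean is at most $N$. By Chernoff's bound, it exceeds $6N$ with
probability at most $2^{-6N}\le e^{-\lambda}$. If this happens for some
$x$, discard all the selections. Let $G$ consist of an ordinary
$(2r-1)$-spanner of size $O(n^{1+1/r})$ \cite{addjs}, together with an
edge from each point to every other point that it selects. The size of $G$
is always
\[
  O(nN)=O\bigl(T^3n^{1+1/r}\log(n/\delta)\bigr).
\]

Fix $S$. If $S$ is empty, then the ordinary spanner lets us take
$S^+=\emptyset$. Otherwise, consider distinct $x,y\notin S^*$. The
probability that no hub outside $S$ is selected by both is
\[
  \exp\bigl(-\lambda T\sigma_w(S;x,y)\bigr)\le e^{-\lambda}.
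\]
Except with probability $n^2e^{-\lambda}=\delta/n$, nothing is discarded
and every such pair has a surviving hub that both its points select. Then
$G\setminus S$ is a $(2r-1)$-spanner of $V\setminus S^*$, and we take
$S^+=S^*$. In the remaining case we take $S^+=V$. Thus
\[
  \E|S^+|\le(1+2/K)|S|+\delta\le(1+2/K+\delta)|S| .
\]
Part~1 follows by taking $K=4/\vartheta$ and $\delta=\vartheta/2$, and
Part~2 by taking $K=1/8$ and $\delta=1$. In both cases
$T=2r\Lambda^{2^{r+1}}$ with $\Lambda=O(K\log n)$, which gives the stated
sizes.
\end{proof}

\begin{cor}
For every fixed $\vartheta\in(0,1]$ and $r\ge1$, every metric space has an
oblivious $\vartheta$-reliable
\begin{enumerate}
  \item $5$-spanner with $\tilde O(n^{4/3})$ edges;
  \item $9$-spanner with $\tilde O(n^{6/5})$ edges; and
  \item $(2r+1)$-spanner with $\tilde O(n^{1+1/r})$ edges.
\end{enumerate}
The first two sizes are optimal up to polylogarithmic factors.
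\end{cor}

\begin{rem}
The proof gives somewhat more than the definition asks for. The harmed set
$S^*$ depends only on $S$, and not on the random graph. With high
probability, all pairs outside it have short paths of at most two edges.
Also, no bound depends on the spread of $V$, since the only use made of
the lengths $L_i$ in Lemma~\ref{lem:walk} is to compare them.
\end{rem}

\subsection{A Lower Bound for Stretch below Five}\label{sec:rs}

We now show that Part~1 of Theorem~\ref{thm:main} does not extend to
$r=2$. Let $n$ be large and let $m=\lfloor n/5\rfloor$. By Behrend's
theorem \cite{behrend}, there is a set $B\subseteq\{1,\ldots,m\}$ of size
\[
  s=n/2^{O(\sqrt{\log n})}
\]
that contains no non-trivial three-term arithmetic progression. We use the
graph that Ruzsa and Szemer\'edi \cite{rs} built from such a set.

Let $V_{\mathrm{RS}}$ have a left side $\{1,\ldots,2m\}$ and a disjoint
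right side $\{1,\ldots,n-2m\}$. For $c\in\{1,\ldots,m\}$, let $M_c$ match
the left point $c+b$ to the right point $c+2b$, for each $b\in B$. A
matched pair determines $b$ and $c$, so there are $ms$ distinct matched
pairs. We call them \emph{unit pairs}. The only unit pairs inside $V(M_c)$
are those of $M_c$. Indeed, if $b,b'\in B$ and $(c+b,c+2b')$ is a unit
pair, then $2b'-b\in B$, which forces $b=b'$.

Give distance $1$ to the unit pairs, distance $2$ to distinct points on
the same side, and distance $3$ to all other pairs. The triangle
inequality could fail only for a triangle with sides $1,1,3$. There is
none, since two unit pairs that share a point have their other ends on the
same side. Observe that every path from one side to the other has odd
length. Finally, let
\[
  \vartheta_n=\frac s{4n}\ge2^{-O(\sqrt{\log n})}.
\]

\begin{thm}\label{thm:five}
If $t<5$ and $\vartheta\le\vartheta_n$, then every oblivious
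$\vartheta$-reliable $t$-spanner of $V_{\mathrm{RS}}$ has expected size at
least $n^2/2^{O(\sqrt{\log n})}$.
\end{thm}

\begin{proof}
Let $G$ be such a spanner, fix $c$, and let
$S=V_{\mathrm{RS}}\setminus V(M_c)$. Suppose that $\{x,y\}\in M_c$ is not
an edge of $G$. A path from $x$ to $y$ in $G\setminus S$ then has at least
two edges, and neither its first nor its last edge is a unit pair. Its
length is odd and at least $4$, so it is at least $5$. Hence $S^+$
contains $x$ or $y$.

The expected number of pairs of $M_c$ missing from $G$ is therefore at
most $\E|S^+\setminus S|\le\vartheta n\le s/4$. Summing over $c$ shows
that the expected size of $G$ is at least $3ms/4$.
\end{proof}

\begin{cor}
For $t<5$ and $\eps>0$, there is no upper bound of the form
$n^{2-\eps}\,\mathrm{poly}(1/\vartheta)$ on the size of oblivious
$\vartheta$-reliable $t$-spanners of general metric spaces.
\end{cor}

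\section{Adaptive Adversaries}\label{sec:adaptive}

In this section we return to the original model of \cite{bdms}, in which
the attack may depend on the graph. Here reliability has a polynomial cost
at every stretch $2r-1\ge3$. We first give constructions for stretch $3$
and $5$, and then the lower bound.

\subsection{Spanners with $\tilde O(n^{3/2})$ Edges}

Let $d=\lceil\sqrt n\rceil$. We need an expansion property of random
graphs, similar to those used in \cite{bcdm,bho19}.

\begin{lem}\label{lem:expander}
Let $0<\eta\le1/2$, and let $\mathcal N$ be a family of at most $n$
subsets of $V$, each of size $d$. There is a graph $R$ on $V$, of size
$O(\eta^{-2}n^{3/2}\log n)$, such that the following holds for every
$S\subseteq V$. With at most $\eta|S|$ exceptions, every point $y$ is
equal or adjacent to some point of $N\setminus S$, for every
$N\in\mathcal N$ with $|N\setminus S|\ge\eta d$.
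\end{lem}

\begin{proof}
Let $q=10\ln n/(\eta^2d)$. If $q\ge1$, take the complete graph. Otherwise,
let each point pick each point independently with probability $q$, and
join it to the other points that it picks. For a fixed $S$, call $y$
\emph{bad} if it picks nothing from one of the sets $N\setminus S$ of size
at least $\eta d$. Different points are bad independently, each with
probability at most $ne^{-q\eta d}=n^{1-10/\eta}$.

Fix $k$ and let $b=\lfloor\eta k\rfloor+1$. There are at most
$n^k\le n^{b/\eta}$ sets $S$ of size $k$. The probability that one of them
has $b$ bad points is at most
\[
  n^{b/\eta}\cdot n^b\cdot n^{b(1-10/\eta)}\le n^{-16}.
\]
The sum of this bound over $k=0,\ldots,n$ is less than $1/2$. By Markov's
inequality, the graph has at most $2qn^2$ edges with probability at least
$1/2$, so a suitable outcome exists.
\end{proof}

\begin{thm}\label{thm:adaptive-upper}
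For $0<\vartheta\le1$, every $n$-point metric space has
\begin{enumerate}
  \item a $(2+\vartheta)k$-robust $3$-spanner; and
  \item a $\vartheta$-reliable $5$-spanner,
\end{enumerate}
each of size $O(\vartheta^{-2}n^{3/2}\log n)$.
\end{thm}

\begin{proof}
Let $\eta=\vartheta/4$. In each part we scan the pairs of points in
non-decreasing order of distance, and build a graph $G_0$ with $O(dn)$
edges and a family $\mathcal N$. The spanner is $G_0\cup R$, where $R$
comes from Lemma~\ref{lem:expander}. Given $S$ of size $k$, call
$N\in\mathcal N$ \emph{lost} if $|N\setminus S|<\eta d$.

For Part~1, add a scanned pair to $G_0$ if both its points have degree
less than $d$. Let $\mathcal N$ consist of the neighbourhoods $N(x)$ of
the points that reach degree $d$. Let $S^+$ contain $S$, the exceptional
points of Lemma~\ref{lem:expander}, and every $x$ for which $N(x)$ is
lost. Each point of the last kind has more than $(1-\eta)d$ neighbours in
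$S$, and all degrees in $G_0$ are at most $d$. Therefore
\[
  |S^+|\le k+\eta k+k/(1-\eta)\le(2+\vartheta)k .
\]
If $x,y\notin S^+$ are not adjacent in $G_0$, then one of them, say $x$,
had degree $d$ when the pair was scanned. All of $N(x)$ is then within
$\|xy\|$ of $x$. Some $z\in N(x)\setminus S$ is equal to $y$ or adjacent
to $y$ in $R$, and the path $x,z,y$ has length at most $3\|xy\|$.

For Part~2, all points are initially \emph{free}. Add a scanned pair to
$G_0$ if both its points are free. Whenever a free point has $d$ free
neighbours, make these neighbours into a \emph{group}: join them by a
clique, and declare them no longer free. A free point never has more than
$d$ free neighbours. Charging each scanned edge to the endpoint that first
ceases to be free (or to either endpoint, if there is no such first one)
shows that there are at most $dn$ such edges. The groups are disjoint, so
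the cliques add at most $dn$ more.

Let $\mathcal N$ be the family of groups. Let $S^+$ contain $S$, the
exceptional points, and all lost groups. Since the groups are disjoint,
\[
  |S^+|\le k+\eta k+\eta k/(1-\eta)\le(1+\vartheta)k .
\]
If $x,y\notin S^+$ are not adjacent in $G_0$, then one of them, say $x$,
was already in a group $N$ when the pair was scanned. The points of $N$
are within $\|xy\|$ of a common point, so $N$ has diameter at most
$2\|xy\|$. Some $z\in N\setminus S$ is equal to $y$ or adjacent to $y$ in
$R$, and the path $x,z,y$ has length at most $2\|xy\|+3\|xy\|$.
\end{proof}

\subsection{A Lower Bound beyond the Girth Bound}

The next proof combines the metric of Section~\ref{sec:rs} with the
deletion of high-degree vertices, which Har-Peled, Mendel, and Ol\'ah
\cite{hmo} used for the uniform metric.

\begin{thm}\label{thm:adaptive-lower}
Let $r\ge2$ be an integer, let $t<2r+1$, and let
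$\vartheta\le\vartheta_n$. Then every $\vartheta$-reliable $t$-spanner of
$V_{\mathrm{RS}}$ has size at least
$n^{1+1/(r-1)}/2^{O(\sqrt{\log n})}$.
\end{thm}

\begin{proof}
Let $G=(V_{\mathrm{RS}},E)$ be such a spanner. Put $h=r-1$ and
$\Delta=8|E|/s$. Since $G$ is connected, $\Delta\ge1$. Call a vertex
\emph{heavy} if its degree exceeds $\Delta$. There are at most $s/4$ heavy
vertices. Call a unit pair \emph{easy} if $G$ joins it by a path with at
most $h$ edges and no heavy vertex. There are at most $nh\Delta^h$ easy
pairs.

Suppose that $nh\Delta^h\le ms/4$. Then some $M_c$ has at most $s/4$ easy
pairs. Remove these from $M_c$, along with the pairs that contain a heavy
vertex. This leaves a matching $M$ with at least $s/2$ pairs. Let
$S=V_{\mathrm{RS}}\setminus V(M)$.

The only unit pairs that survive are those of $M$. None of them is an edge
of $G$, since none is easy. Thus every edge of $G\setminus S$ has length
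at least $2$. A path in $G\setminus S$ that joins a pair of $M$ has no
heavy vertex, so it has at least $h+1=r$ edges. Its length is odd and at
least $2r$, so it is at least $2r+1>t$. It follows that $S^+$ meets every
pair of $M$, and
\[
  s/2\le|S^+\setminus S|\le\vartheta n\le s/4 ,
\]
a contradiction.

Hence $\Delta^h>ms/(4nh)\ge s/(36h)$, where we used $n\le9m$. Since
$(36h)^{1/h}\le36$, we conclude that
$|E|=s\Delta/8\ge s^{1+1/h}/288$.
\end{proof}

\begin{cor}
For $\vartheta=\vartheta_n$ and fixed $t$, the worst-case size of a
$\vartheta$-reliable $t$-spanner of an $n$-point metric space is
\begin{enumerate}
  \item $n^{2-o(1)}$ against either adversary, if $1\le t<5$;
  \item $n^{4/3\pm o(1)}$ against an oblivious adversary, if $5\le t<7$;
    and
  \item $n^{3/2\pm o(1)}$ against an adaptive adversary, if $5\le t<7$.
\end{enumerate}
\end{cor}

\begin{rem}
Theorems~\ref{thm:five} and \ref{thm:adaptive-upper} also separate
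$O(k)$-robustness from reliability. At stretch $3$, harming $3k$ vertices
costs $\tilde O(n^{3/2})$ edges, which is optimal even without failures,
up to the logarithmic factor. Harming only $(1+\vartheta_n)k$ vertices
costs $n^{2-o(1)}$ edges. In $\mathbb R^d$ there is no such gap, since the
size there is near-linear in $n$ and polynomial in $1/\vartheta$
\cite{bho19}.
\end{rem}

\section{Summary}\label{sec:summary}

Against an oblivious adversary, general metric spaces have $O(k)$-robust
spanners that meet the girth bound for every fixed $r$, and reliable
spanners that meet it for every fixed odd $r$, up to polylogarithmic
factors. With a polynomial dependence on $1/\vartheta$, reliable spanners
cannot meet it for $r=2$, or for any $r\ge2$ when the adversary is
adaptive.

\paragraph{Open problem: Even values of $r$.}
We do not know whether $r=2$ is the only exception to Part~1 of
Theorem~\ref{thm:main}. The first open case is stretch $7$, where the
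girth bound is $n^{5/4}$ and our upper bound is $\tilde O(n^{4/3})$.

\paragraph{Open problem: Constant $\vartheta$.}
Our lower bounds need $\vartheta$ to tend to zero. The proof of
Theorem~\ref{thm:five} applies to any bipartite graph whose edges can be
partitioned into induced matchings of size at least $4\vartheta n$. An
upper bound for stretch $3$ and all constant $\vartheta$ would therefore
bound the density of Ruzsa--Szemer\'edi graphs with linear-size matchings.
Are these graphs the only obstacle to reaching $\tilde O(n^{3/2})$ edges?

\paragraph{Open problem: Adaptive adversaries.}
Is the exponent in Theorem~\ref{thm:adaptive-lower} tight for $r\ge4$? Do
$O(k)$-robust $(2r-1)$-spanners of size $\tilde O(n^{1+1/r})$ exist in the
adaptive model for $r\ge3$, as they do for $r=2$?

\paragraph{Open problem: Efficiency.}
Theorem~\ref{thm:main} is an existence result. Its weighting is the
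solution of a linear program of exponential size, and its overhead grows
quickly with $r$. In these two respects the construction of \cite{fl}
remains preferable. It would be useful to reach the girth bound in
polynomial time, with an overhead that is polynomial in $r$, $\log n$, and
$1/\vartheta$.

\end{document}
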